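# Rate-independent bounds on the dynamical tidal response of neutron stars

Claude

*Autonomous unpublished manuscript*

## Abstract

Weak reactions make the tidal response of a neutron star complex, and their rates are uncertain by many orders of magnitude. We show, in general relativity, that the response is nevertheless controlled by two perfect-fluid quantities: the deformability $\Lambda_{\rm eq}(f)$ of the star held in chemical equilibrium and the deformability $\Lambda_{\rm fr}(f)$ of the star with frozen composition. We first derive the exact map from the microscopic retarded Green's function to the tidal response. Between the $g$-modes and the $f$-mode, this map confines the complex deformability to a half-disk of diameter $\Delta\Lambda=\Lambda_{\rm eq}-\Lambda_{\rm fr}$. The result holds for any equation of state, reaction network and radial temperature profile. We then keep the full nonlinear (suprathermal) rates. The linear bound of $\Delta\Lambda/2$ on the imaginary part rises only to $0.74\,\Delta\Lambda$ for nonleptonic reactions and to $0.95\,\Delta\Lambda$ for Urca reactions. Finally, we bound the dephasing of an inspiral that crosses the $g$-mode resonances with nonlinear rates and self-heating. This last bound has a large constant, but it does not grow with the number of cycles.

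## I. Introduction

The tide in a neutron star binary compresses the stellar matter and drives it out of chemical equilibrium. Weak reactions relax the imbalance, heat the star and shift the gravitational-wave phase [1–3].

Hegade K. R. *et al.* [4] computed the resulting frequency-dependent response in general relativity, for a nucleonic model and for a bag model of quark matter. They found a conservative response that varies strongly with the symmetry-energy coefficients. They also found a dissipative deformability $\Xi$ one to three orders of magnitude below the detection threshold $\Xi\sim100$. This null result is numerical, is restricted to those two models, and uses linearized rates. Ref. [4] notes that the linearization can fail in a cold star. It also leaves open how the microscopic Green's function maps to the tidal response.

Other studies are likewise tied to particular regimes. Newtonian calculations predict shifts of up to $0.5$ rad from hyperons or strange quarks [5]. Kantor, Gusakov and Kraav [6] find about $10^{-3}$ rad for a hyperon star, using the Cowling approximation and linear rates, and treating dissipation perturbatively. Bulk viscosity drops out of the leading low-frequency response [7,8], but that expansion applies only below the $g$-modes [8]. Causality has been used to constrain the tidal lag [9] and the low-frequency Love numbers [10]. None of these works bounds the response for nonlinear rates, which can raise the viscosity by orders of magnitude [11,12].

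We address three questions:

i) How does the microscopic Green's function determine the relativistic tidal response?

ii) How large can the effect of reactions be, for arbitrary rates and beyond the linear regime?

iii) Can nonlinear rates or self-heating make the dephasing accumulate coherently at the $g$-mode resonances?

Theorem 1 answers (i). Theorem 2, our main result, answers (ii) at each frequency between the $g$-modes and the $f$-mode. Theorem 3 answers (iii) in the negative, although its constant is too large to settle detectability by itself.

Several of our tools are borrowed. Circular bounds on complex response functions are familiar from dielectrics and composites [13], and relaxation spectra of Love numbers from geophysics [14]. We also use the Friedman–Schutz identity [15,16], a multiplier due to Popov [17] and the positive-commutator method [18].

Section II describes the matter, and Sec. III its coupling to the tide. Sections IV and V contain the results and conclusions. The Appendices evaluate the constants and prove Theorem 3.

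*Notation:* We set $G=c=k_B=1$. The background metric is $-e^{\nu}dt^2+e^{\lambda}dr^2+r^2d\Omega^2$, with angles $(\vartheta,\phi)$. We write $\langle a,b\rangle=\int\bar a\cdot b\,dV$, with $dV=e^{(\nu+\lambda)/2}r^2dr\,d\Omega$. Harmonic fields vary as $e^{-i\omega t}$, with $\omega=2\pi f>0$.

## II. Microphysical modeling

We consider a nonrotating, single-fluid star. The hydrodynamics is linearized in the tidal amplitude. The reaction rates are not, because a chemical imbalance that is small compared with the Fermi energy can still exceed the temperature. We neglect shear viscosity, diffusion and neutrino losses. Tidal heating is taken to affect the rates but not the equation of state (EoS).

### A. Chemical imbalance

Let $Y$ be the vector of independent particle fractions. Let $\delta Y=Y-Y_{\rm eq}(n,s)$ be its departure from equilibrium at baryon density $n$ and entropy per baryon $s$. Thermodynamic stability gives
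$$
\varepsilon=\varepsilon_{\rm eq}(n,s)+\tfrac12 n\,\delta Y\cdot H\,\delta Y+\dots,\qquad H>0 .
$$
We define the Lagrangian compression $\theta=\Delta n/n$ and the vectors
$$
\sigma=-(nH)^{1/2}\delta Y,\qquad y=(nH)^{1/2}\,n\,\partial_nY_{\rm eq}.
$$
Differentiating $\varepsilon/n$ at fixed $s$ and $Y$ gives the pressure perturbation
$$
\Delta P=B_{\rm eq}\theta+\Pi,\qquad \Pi=y\cdot\sigma, \tag{1}
$$
where $B_{\rm eq}$ is the bulk modulus in chemical equilibrium.

Reaction $j$ changes $nY$ by a stoichiometric vector $N_j$, at a net rate $\Gamma_j(\delta\mu_j)$. Its chemical imbalance is $\delta\mu_j=a_j\cdot\sigma$, with $a_j=(H/n)^{1/2}N_j$. Therefore
$$
\dot\sigma+g(\sigma)=y\,\dot\theta,\qquad g=e^{\nu/2}\sum_j a_j\,\Gamma_j(a_j\cdot\sigma). \tag{2}
$$
Without reactions $\sigma=y\theta$, and the bulk modulus is $B_{\rm eq}+b$ with $b=|y|^2$. For one channel, $b$ is the ratio $\zeta_0/\tau_\Pi$ of Ref. [4]. We assume that $b$ and $1/B_{\rm eq}$ are bounded in the reacting region.

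### B. Reaction rates

In degenerate, unpaired matter the rates are odd polynomials in $\delta\mu$ with non-negative coefficients [4,11]. Labeling the monomials by $i$, we have
$$
g=\sum_i\alpha_i\,|\mu_i|^{p_i-2}\mu_i\,a_i,\qquad \mu_i=a_i\cdot\sigma,\quad \alpha_i\ge0,\quad 2\le p_i\le p . \tag{3}
$$
Linearized rates have $p=2$. Nonleptonic, direct Urca and modified Urca reactions have $p=4$, $6$ and $8$. The coefficients $\alpha_i$ carry all the dependence on matrix elements and temperature, and we leave them arbitrary. The redshifted heating rate is
$$
\dot Q=\int\sigma\cdot g\,dV=\sum_i\int\alpha_i|\mu_i|^{p_i}dV .
$$

For linear rates, $g=\gamma\sigma$ with a symmetric matrix $\gamma\ge0$. Equation (2) then gives
$$
\Pi=-G_R\theta,\qquad G_R=-y\cdot(1+i\gamma/\omega)^{-1}y . \tag{4}
$$
For one channel this is the Green's function $i\tilde\omega\zeta_0/(1-i\tilde\omega\tau_\Pi)$ of Ref. [4], at the local frequency $\tilde\omega=e^{-\nu/2}\omega$.

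## III. Tidal perturbations of a neutron star

### A. Reciprocity

We regard the reacting star as the *equilibrated* star, with bulk modulus $B_{\rm eq}$, subject to the extra stress $\Pi q^{\alpha\beta}$, where $q^{\alpha\beta}=g^{\alpha\beta}+u^\alpha u^\beta$. Let $E^{\alpha\beta}=\delta(G^{\alpha\beta}-8\pi T^{\alpha\beta})$ and $E^\beta=\delta(\nabla_\alpha T^{\alpha\beta})$ be the linearized Einstein and Euler operators of the equilibrated star. For two perturbations $X=(\xi,h)$ and $\hat X=(\hat\xi,\hat h)$, the Friedman–Schutz identity [15,16] reads
$$
\hat\xi_\beta E^\beta[X]+\frac{\hat h_{\alpha\beta}E^{\alpha\beta}[X]}{16\pi}=-\mathscr L[\hat X,X]+\nabla_\beta\Theta^\beta , \tag{5}
$$
with $\mathscr L$ symmetric.

With the extra stress, $E^{\alpha\beta}=8\pi\Pi q^{\alpha\beta}$ and $E^\beta=-\nabla_\alpha(\Pi q^{\alpha\beta})$. Up to a divergence, the left side of Eq. (5) is then
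$$
\Pi q^{\alpha\beta}\left(\nabla_\alpha\hat\xi_\beta+\tfrac12\hat h_{\alpha\beta}\right)=-\Pi\hat\theta .
$$
The stress therefore adds $-\Pi\theta$ to the quadratic Lagrangian.

Outside the star, an $\ell=2$ polar perturbation of real frequency is a combination of two real vacuum solutions. Their amplitudes are the tidal moment $d$ and the quadrupole moment $I$. The response function is defined by $I=2R^5\hat K d$ [4].

Take two solutions of the same frequency, conjugate the first, antisymmetrize Eq. (5) and integrate over a ball containing the star. What remains is the vacuum symplectic flux, which is a Wronskian:
$$
\langle\Pi_1,\theta_2\rangle-\langle\theta_1,\Pi_2\rangle=N(\omega)\,(\bar d_1I_2-\bar I_1d_2). \tag{6}
$$
The real factor $N$ depends only on the choice of exterior basis. In the usual normalization it tends to $4\pi/5$ at low frequency. We use only that $N>0$.

For two equal solutions, the same argument applies to every harmonic. It states that the work $\int\Pi\dot\theta\,dV$ done in that harmonic equals the net gravitational-wave power entering in it.

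### B. The equilibrated and frozen stars

We call a nonzero regular solution with $d=0$ a *mode*. Suppose that $\omega$ is not a mode frequency of the equilibrated star. Let $\theta_0$ and $\hat K_{\rm eq}$ be the compression and response of that star in the tide $d$. By linearity,
$$
\theta=\theta_0-\mathcal C\,\Pi , \tag{7}
$$
where $-\mathcal C\Pi$ is the compression produced by $\Pi$ when $d=0$.

Equation (6) shows that $\hat K_{\rm eq}$ is real and that $\mathcal C$ is Hermitian. Applied to the equilibrated and reacting stars in the same tide, it gives
$$
\hat K=\hat K_{\rm eq}-\mathcal N\langle\theta_0,\Pi\rangle,\qquad \mathcal N=\frac1{2R^5N|d|^2}. \tag{8}
$$
This relation holds whatever law determines $\Pi$.

The operator $\mathcal C$ equals $1/B_{\rm eq}$ plus a compact operator. To see this, write the perturbation equations as a first-order radial system with $\Delta P$ among the unknowns [19]. The stress enters only through $\theta=(\Delta P-\Pi)/B_{\rm eq}$, as an undifferentiated source. Variation of parameters then gives $\Delta P$ as an integral of $\Pi$ with a square-integrable kernel.

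We say that $\omega$ lies in a *gap* if it is not a mode frequency for any of the bulk moduli $B_{\rm eq}+\eta b$, with $0\le\eta\le1$. Mode frequencies rise with stiffness, so the gap of interest runs from the highest $g$-mode of the frozen star to the $f$-mode of the equilibrated star. It contains the band $400$–$1200$ Hz for the modes reported in Ref. [4].

In a gap, the operator
$$
\mathcal S=1+y\,\mathcal C\,y^{T}
$$
is positive definite. Indeed, $y\,\mathcal C\,y^T$ and $b^{1/2}\mathcal C\,b^{1/2}$ have the same nonzero spectrum, and its negative part is discrete. An eigenvalue $-1/\eta\le-1$ would give a solution of $\theta=-\mathcal C\,\eta b\,\theta$. This would be a mode of the star with modulus $B_{\rm eq}+\eta b$.

For the frozen star, $\sigma=y\theta$, and Eq. (7) becomes $\mathcal S\sigma=y\theta_0$. Hence
$$
\Delta K\equiv\hat K_{\rm eq}-\hat K_{\rm fr}=\mathcal N\langle y\theta_0,\mathcal S^{-1}y\theta_0\rangle>0 , \tag{9}
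$$
where we exclude the trivial case $y\theta_0=0$.

### C. Gravitational-wave phase

Let the star have mass $m_A$, and let its companion have mass $m_B$ and lie at a distance $D$. Write $M=m_A+m_B$. We keep the rotating ($m=\pm2$) quadrupolar tide, whose frequency $\omega$ is twice the orbital frequency. We define
$$
\hat\Lambda=\tfrac23(R/m_A)^5\hat K,\qquad \Lambda={\rm Re}\,\hat\Lambda,\qquad \Xi=\frac{{\rm Im}\,\hat\Lambda}{\omega m_A},
$$
and $\Delta\Lambda=\Lambda_{\rm eq}-\Lambda_{\rm fr}$.

The orbit is treated at leading order, with gravitational-wave luminosity $\mathcal L\propto\omega^{10/3}$ and $\dot\omega/\omega\propto\omega^{8/3}$. If the star absorbs energy $W$, the accumulated phase $\Phi$ and the frequency-domain phase $\Psi$ change according to [1,3]
$$
d\,\delta\Phi=-\frac{\omega}{\mathcal L}\,dW,\qquad \frac{d^2\delta\Psi}{d\omega^2}=-\frac1{\mathcal L}\frac{dW}{d\omega}. \tag{10}
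$$
In a steady tide, $\dot W=\tfrac94\omega\,m_A^5m_B^2\,{\rm Im}\hat\Lambda/D^6$, so that
$$
\frac{d\,\delta\Phi}{d\ln f}=-\varpi\,{\rm Im}\,\hat\Lambda,\qquad \varpi=\frac{75\,m_A^2}{1024\,m_BM}. \tag{11}
$$

## IV. Results

We describe the response by the normalized quantity
$$
z=\frac{\hat K-\hat K_{\rm fr}}{\Delta K},
$$
which is $0$ for frozen composition and $1$ in chemical equilibrium.

### A. From the microscopic to the tidal response

**Theorem 1.** *For linear rates $\gamma(r)$,*
$$
\hat K=\hat K_{\rm eq}+\mathcal N\left\langle\theta_0,\;G_R(1-\mathcal C\,G_R)^{-1}\theta_0\right\rangle \tag{12}
$$
*wherever the inverse exists. In a gap there is a probability measure $P_\omega$ on $[0,\infty]$ such that*
$$
z=\int\frac{dP_\omega(\tau)}{1-i\omega\tau}. \tag{13}
$$
*In particular, $|z-\tfrac12|\le\tfrac12$ and $0\le{\rm Im}\,z\le\tfrac12$.*

*Proof.* Equations (4) and (7) give $\theta=(1-\mathcal CG_R)^{-1}\theta_0$. Substituting into Eq. (8) gives Eq. (12).

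Equations (2) and (7) also give $(\mathcal S+i\gamma/\omega)\sigma=y\theta_0$. In a gap, define $L=\mathcal S^{-1/2}\gamma\,\mathcal S^{-1/2}\ge0$ and $e=\mathcal S^{-1/2}y\theta_0$. Equations (8) and (9) become
$$
1-z=\frac{\langle e,(1+iL/\omega)^{-1}e\rangle}{\langle e,e\rangle}.
$$
The spectral theorem, with $\tau=1/L$, gives Eq. (13). Each value $1/(1-i\omega\tau)$ lies on the boundary of the upper half-disk, which is convex. ∎

The tidal response is thus a positive average of Debye functions, each of the same form as the microscopic one. All the effects of gravity and inertia enter through $\theta_0$ and $\mathcal C$, which do not involve the rates.

The bound is attained whenever the frozen compression $\theta_{\rm fr}$ has the same sign as $\theta_0$ in the reacting region. For the rate profile $\gamma=\theta_0/(\tau\theta_{\rm fr})$, the solution is $\sigma=y\theta_{\rm fr}/(1+i/\omega\tau)$. This gives exactly $z=1/(1-i\omega\tau)$.

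Equation (13) also fixes the area under the relaxation peaks seen in Ref. [4]. Suppose that $\gamma>0$ scales as $T^2$ and that the EoS is independent of $T$, as in the bag model. Integrating each Debye function gives
$$
\int_0^\infty\Xi\,d\ln T=\frac{\Delta\Lambda}{8fm_A}. \tag{14}
$$

### B. The suprathermal regime

With nonlinear rates, the star generates other harmonics and $\hat K$ depends on the tidal amplitude. We consider steady states, in which all perturbations depend on $t$ and $\phi$ only through $\phi-\omega t/2$. There is no incident radiation in the other harmonics, and $\hat K$ is read from the $(2,2)$ harmonic as before.

Using $L^p$ norms on the sphere and $1/p+1/p'=1$, define
$$
C_p=\frac{\|{\rm Re}\,Y_{22}\|_p\,\|{\rm Re}\,Y_{22}\|_{p'}}{\|{\rm Re}\,Y_{22}\|_2^2},\qquad h_p=\sqrt{C_p^2-1}.
$$
These constants increase with $p$. They are evaluated in Appendix A and listed in Table I.

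**Theorem 2.** *Let $\omega$ lie in a gap, and let the rates have the form (3) with arbitrary $\alpha_i(r)\ge0$. Every steady state with finite heating rate satisfies*
$$
{\rm Im}\,z\ge0,\qquad \left|z-\frac{1+ih_p}{2}\right|\le\frac{C_p}{2}. \tag{15}
$$
*Consequently,*
$$
\Xi(f)\le\frac{C_p+h_p}{2}\,\frac{\Delta\Lambda(f)}{2\pi fm_A},\qquad 
|\Lambda(f)-\Lambda_{\rm eq}(f)|\le\frac{1+C_p}{2}\,\Delta\Lambda(f). \tag{16}
$$

| Rates | $p$ | $C_p$ | $h_p$ | Bound on ${\rm Im}\,\hat\Lambda/\Delta\Lambda$ |
|---|---|---|---|---|
| Linearized | 2 | 1 | 0 | 0.50 |
| Nonleptonic | 4 | 1.077 | 0.400 | 0.74 |
| Direct Urca | 6 | 1.152 | 0.572 | 0.87 |
| Modified Urca | 8 | 1.207 | 0.677 | 0.95 |

*Table I. Constants in Theorem 2. The last column is rounded up. For a network of reactions, the largest $p$ applies.*

*Proof.* Write each real field as $X=X_1+\bar X_1+(\text{other harmonics})$, with $X_1\propto Y_{22}e^{-i\omega t}$. Projecting Eq. (2) and using Eq. (7) gives
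$$
g_1=-i\omega\,(y\theta_0-\mathcal S\sigma_1). \tag{17}
$$
Set $Z=\langle\sigma_1,g_1\rangle$.

*Step 1: energy balance.* Contract Eq. (2) with $\sigma$ and integrate. Since $\int|\sigma|^2dV$ is constant, $\dot Q=\int\Pi\dot\theta\,dV$. The $(2,\pm2)$ harmonics contribute $2\,{\rm Re}\,Z$ to this integral. By Sec. III A, every other harmonic contributes its net incoming power, which is not positive. Thus
$$
\dot Q\le2\,{\rm Re}\,Z . \tag{18}
$$

*Step 2: Hölder's inequality.* Fix a radius and a monomial, and drop the index $i$. Let $\Gamma=\alpha|\mu|^{p-2}\mu$. The phase of a $Y_{22}$ coefficient can be removed by a rotation about the polar axis. The coefficients of the real functions $\mu$ and $\Gamma$ therefore obey
$$
|\mu_{22}|\le\|\mu\|_p\|{\rm Re}\,Y_{22}\|_{p'},\qquad |\Gamma_{22}|\le\|\Gamma\|_{p'}\|{\rm Re}\,Y_{22}\|_p .
$$
We also have $\|\mu\|_p\|\Gamma\|_{p'}=\int\alpha|\mu|^pd\Omega$ and $\|{\rm Re}\,Y_{22}\|_2^2=\tfrac12$. Summing over monomials and integrating over radius gives $2|Z|\le C_p\dot Q$. Together with Eq. (18), this yields
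$$
{\rm Re}\,Z\ge0,\qquad |{\rm Im}\,Z|\le h_p\,{\rm Re}\,Z . \tag{19}
$$

*Step 3: positivity in the gap.* By Eq. (8), $\mathcal N\langle y\theta_0,\sigma_1\rangle=\Delta K(1-z)$. Define $k=\mathcal N\langle\sigma_1,\mathcal S\sigma_1\rangle/\Delta K$. The Cauchy–Schwarz inequality for the positive form $\mathcal S$, with Eq. (9), gives $k\ge|1-z|^2$. Equation (17) gives
$$
\frac{\mathcal NZ}{\omega\,\Delta K}={\rm Im}\,z+i\,(k-1+{\rm Re}\,z).
$$
Equation (19) now implies ${\rm Im}\,z\ge0$ and
$$
|z|^2-{\rm Re}\,z\le k-1+{\rm Re}\,z\le h_p\,{\rm Im}\,z .
$$
This is Eq. (15), and Eq. (16) follows. ∎

The proof makes no assumption about resonances of the other harmonics. If they are not resonant, the linear bound survives unchanged. Because $g$ is a gradient with respect to $\sigma$, a steady state has $\int\dot\sigma\cdot g\,dV=0$. Contracting Eq. (2) with $\dot\sigma$, which is Popov's multiplier, gives
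$$
\sum_{\ell,\,m>0}\frac{m^2}{4}\,{\rm Re}\langle\sigma_{\ell m},\mathcal S_{\ell m}\sigma_{\ell m}\rangle={\rm Re}\langle\sigma_1,y\theta_0\rangle ,
$$
where $\mathcal S_{\ell m}$ is the analogue of $\mathcal S$ at frequency $m\omega/2$. If all the terms with $(\ell,m)\ne(2,2)$ are non-negative, then $k\le1-{\rm Re}\,z$. It follows that $|z-\frac12|\le\frac12$, for any gradient rate law.

For a fluid element with prescribed density, $\mathcal S=1$ and the condition always holds. This proves the observation of Ref. [11] that the suprathermal viscosity never exceeds the subthermal maximum.

### C. Low-frequency $g$-mode resonances

No pointwise bound of this kind can hold among the $g$-modes, because $\hat K_{\rm fr}$ has poles there. The steady-state approximation also fails. Moreover, nonlinear rates and heating shift the mode frequencies during the inspiral. One might therefore expect a mode to lock to the tide, as proposed for hydrodynamic nonlinearities in Ref. [20]. We now bound the time-dependent problem.

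We assume that the equilibrated star is stable, meaning that its canonical energy [15] is non-negative. Let $\theta_0(t)$ be its compression in the chirping tide. The secular energy drawn from the orbit is the work $W=\int\langle\Pi,\dot\theta_0\rangle dt$. It includes both heat and the energy left in oscillations.

Let $\dot\varphi=\omega$ and $x=\ln\omega$, and let $\theta_{0,2}$ be the part of $\theta_0$ proportional to $e^{2i\phi}$. Define
$$
F(x)=\frac{2\sqrt2\,D^3}{3\,\omega\,m_A^{5/2}m_B}\;e^{i\varphi}\,y\,\dot\theta_{0,2}. \tag{20}
$$
For a slowly varying tide, Eq. (9) shows that $\|F\|^2$ is $\Delta\Lambda$ to first order in $b$. Unlike $\Delta\Lambda$, it has no poles at the composition $g$-modes.

We start from an unexcited star in chemical equilibrium and turn $F$ on continuously. By causality, we may also turn $F$ off after the last frequency of interest, $f_2$. We therefore take $F$ to have compact support and a square-integrable derivative.

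**Theorem 3.** *Up to a shift of the time and phase of coalescence, the dephasing at every $f\le f_2$ obeys*
$$
|\delta\Psi|\le\frac\pi2\,\varpi\,(\mathcal A+1.17)\int\left(\frac{17}4\|F\|^2+\|F'\|^2\right)dx \tag{21}
$$
*in each of the following two cases.*

*(a) On each circle of constant $(r,\vartheta)$, each coefficient $\alpha_i$ varies by at most a factor $\mathcal R$ during the evolution. Then $\mathcal A=\mathcal A_p\mathcal R^{1/2}$, with $\mathcal A_p=1.37$, $3.11$, $5.19$, $7.40$ for $p=2,4,6,8$.*

*(b) The reactions are nonleptonic, with linear coefficients proportional to $T^2$ and fixed, axisymmetric cubic coefficients. Each circle has a uniform temperature and a heat capacity proportional to $T$, and is heated by its own reactions. Then*
$$
\mathcal A=3.11+1.43\sqrt{\ln(T_f/T_0)},
$$
*where $T_f/T_0$ is the largest heating ratio reached.*

The proof is in Appendix C. In case (b), $\mathcal A<8$ even if the temperature rises by five orders of magnitude.

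Conservation of energy alone gives only $|\delta\Psi|\le\frac67\varpi\int(\omega^2/\dot\omega)\|F\|^2dx$. The factor $\omega^2/\dot\omega$ is about $4\times10^3$ at 100 Hz, and it is the scaling expected for a locked mode. Theorem 3 removes this factor, so reactions of these types cannot sustain resonance locking.

### D. Size of the effect

Theorem 2 reduces the question of detectability to two perfect-fluid calculations. For a $1.4M_\odot$ star, reaching $\Xi=100$ at 400 Hz requires $\Delta\Lambda>1.8$, whatever the rates. For an equal-mass binary with nonleptonic reactions, a dephasing of $0.1$ rad per $e$-fold of frequency in the gap also requires $\Delta\Lambda>1.8$.

The rest of this subsection is an estimate and is not part of the theorems. The frozen response is well approximated by a sum of oscillators [21], and the frozen and equilibrated stars have the same static deformability [22]. Well below the $f$-mode, this gives
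$$
\Delta\Lambda\simeq\sum_n\frac{\Lambda_n\,\omega^2}{\omega^2-\omega_n^2},
$$
where $\Lambda_n$ is the static deformability carried by the $n$th $g$-mode.

By Eq. (11), the same modes produce a total resonant phase shift $|\delta\Phi_g|=\frac\pi2\varpi\sum_n\Lambda_n$ in the frozen star. Well above the $g$-modes, the dissipative dephasing per $e$-fold is therefore at most about $0.6\,|\delta\Phi_g|$.

Gao and Steinhoff [21] find that low-frequency modes shift the phase of a representative binary by $\lesssim10^{-2}$ rad. For such stars $\Delta\Lambda\lesssim0.1$, and
$$
\Xi\lesssim5\,(400\,{\rm Hz}/f)
$$
for every rate, radial temperature profile and tidal amplitude allowed in Theorem 2. Theorem 3 is much weaker numerically. For nonleptonic reactions between 20 Hz and 1 kHz, it allows $100$–$200$ times $|\delta\Phi_g|$.

The second inequality in Eq. (16) bears on the conservative results of Ref. [4]. At compactness $0.17$, the value $\Delta\Lambda=0.1$ corresponds to $\Delta K\approx2\times10^{-5}$. The variations with $L_{\rm sym}$ and $K_{\rm sym}$ found there are $0.014$–$0.03$. They must therefore be almost entirely variations of $\hat K_{\rm eq}$, which for a cold star depends only on the barotropic relation $P(\varepsilon)$. At frequencies in the gap, the tide can separate the symmetry energy from the EoS of symmetric matter only at the level of $\Delta\Lambda$.

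## V. Conclusions

We have answered the three questions of the Introduction. First, Eq. (12) is the exact relativistic map from the microscopic Green's function to the tidal response. Second, between the $g$-modes and the $f$-mode, the response lies in a disk fixed by the frozen and equilibrated stars, even for suprathermal rates. This replaces the model-by-model null result of Ref. [4] by a bound valid for any EoS and any reaction network of the form (3). The linear constant is optimal, and the nonlinear constants are within a factor of $1.9$ of it. Third, the dephasing accumulated through the $g$-mode resonances is bounded independently of the number of cycles, even with nonleptonic self-heating.

Some limitations remain. We have not computed $\Delta\Lambda$ for specific EoSs, and it may be larger in strongly stratified stars. The constant in Theorem 3 is too large to exclude a detectable signal from stars whose $g$-modes lie in the late inspiral. Rotation, relative superfluid motion and nonlinear mode coupling are outside our analysis. Equation (14) and the half-disk of Theorem 1 can be tested directly with existing tidal-response codes.

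## Appendix A: Hölder constants

We have ${\rm Re}\,Y_{22}\propto\sin^2\vartheta\cos2\phi$. The average of $|\sin^2\vartheta\cos2\phi|^p$ over the sphere is
$$
\mathsf m(p)=\frac{\Gamma(\frac{p+1}2)\,\Gamma(p+1)}{2\,\Gamma(\frac p2+1)\,\Gamma(p+\frac32)},
$$
and $C_p=\frac{15}4\,\mathsf m(p)^{1/p}\,\mathsf m(p')^{1/p'}$. Since $\ln\|\cdot\|_p$ is convex in $1/p$, $C_p$ increases for $p\ge2$.

The constant $C_p$ factorizes into an azimuthal part and a polar part, each at least 1 by Hölder's inequality. Step 2 of the proof of Theorem 2 therefore also holds on a circle, for the $m=2$ coefficient, with a constant no larger than $C_p$.

## Appendix B: Kernel estimates

Let $\kappa(s)=e^{-2|s|}/(\pi s)$ and $0\le\beta<2$. Then
$$
\kappa_\beta(s)\equiv\kappa(s)\sinh\beta s=\frac1{2\pi}\int_{-\beta}^{\beta}e^{-(2+u)|s|}du .
$$
The Fourier transform of $e^{-a|s|}$ is $2a/(a^2+k^2)$. Using also $\ln\frac{1+t}{1-t}\ge2t$, we find
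$$
|k\,\hat\kappa_\beta(k)|\le\frac\beta\pi,\qquad 
2\hat\kappa_{1/2}(k)=\frac1\pi\ln\frac{25/4+k^2}{9/4+k^2}\ge\frac{4/\pi}{17/4+k^2}. \tag{B1}
$$

The function $e^{-2|s|}\cosh\beta s$ is the Fourier transform of a probability measure. Convolution with $\kappa\cosh\beta s$ is therefore an average of modulated Hilbert transforms. For $p\ge2$, the Hilbert transform has norm $\cot(\pi/2p)$ on $L^p$ [23], for real or complex functions. Adding the $L^1$ norm of $\kappa_\beta$, we conclude that convolution with $\kappa(s)e^{\pm\beta s}$ has $L^p$ norm at most
$$
n_p(\beta)=\cot\frac\pi{2p}+\frac1\pi\ln\frac{2+\beta}{2-\beta}. \tag{B2}
$$

## Appendix C: Proof of Theorem 3

*Energy.* Let $v$ consist of $\sigma$ and of the retarded difference between the fluid and metric perturbations of the reacting and equilibrated stars. Let $E_c\ge0$ be the canonical energy of that difference, including its gravitational waves. Define the positive semidefinite form $(v,v)=2E_c+\langle\sigma,\sigma\rangle$.

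The term $-\Pi\theta$ in the Lagrangian gives $\dot E_c=-\langle\Pi,\dot\theta-\dot\theta_0\rangle$. With Eq. (2),
$$
\tfrac12\frac d{dt}(v,v)=\langle\sigma,\,y\dot\theta_0-g\rangle,\qquad W=\tfrac12(v,v)+Q\ge0 . \tag{C1}
$$

Let $u$, $\tilde\sigma$, $\tilde g$ and $A$ be $e^{i\varphi}$ times the $m=2$ parts of $v$, $\sigma$, $g$ and $y\dot\theta_0$. We absorb the constant in Eq. (20) into the normalization, so that $F=\omega^{-3}A$. Define $w=\dot x\,\omega^{-5}\propto\omega^{-7/3}$ and
$$
\mathcal P=\tfrac12\int w\,dW={\rm Re}\int\langle F,\omega^{-2}\tilde\sigma\rangle\,dx .
$$
Restoring the constants gives $\int(\omega/\mathcal L)\,dW=\varpi\mathcal P$.

A solution of Eq. (10) is
$$
\delta\Psi(\omega)=\int_\omega^{\omega_2}W(\omega')\,\partial_{\omega'}\!\left[\frac{\omega'-\omega}{\mathcal L(\omega')}\right]d\omega' .
$$
The derivative in the integrand has modulus at most $7/(3\mathcal L)=-d(\omega'/\mathcal L)/d\omega'$. Since $W\ge0$, an integration by parts gives $|\delta\Psi|\le\varpi\mathcal P$. It remains to bound $\mathcal P$.

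Integrating Eq. (C1) against $w$, and using $\frac12(v,v)\ge(u,u)$, gives
$$
\mathcal P\ge\mathcal Q+\tfrac76\mathcal E,\qquad \mathcal Q=\tfrac12\int\omega^{-5}\dot Q\,dx,\qquad \mathcal E=\int w\,(u,u)\,dx . \tag{C2}
$$
The energy-only bound quoted in Sec. IV C follows from Eq. (C2) by the Cauchy–Schwarz inequality.

*Two-time identity.* Regard $y\dot\theta_0-g$ as a given source. The equations for $v$ are then linear, axisymmetric and invariant under time translation. We may therefore apply Eq. (C1) to linear combinations of the $m=2$ solution and its time translates. For $U(t,t')=(u(t),u(t'))$ and $J=A-\tilde g$, this gives
$$
\left[\partial_t+\partial_{t'}+i(\omega-\omega')\right]U=\langle J(t),\tilde\sigma(t')\rangle+\langle\tilde\sigma(t),J(t')\rangle . \tag{C3}
$$

Let $s=x-x'$, and define the real antisymmetric kernel
$$
\mathcal K(t,t')=\kappa(s)\,(\omega\omega')^{-5/2}\,\dot x\,\dot x' .
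$$
Multiply Eq. (C3) by $-i\mathcal K$ and integrate over both times as a principal value. The cutoff $|t-t'|>\epsilon$ is invariant under $\partial_t+\partial_{t'}$. There are no boundary terms, because $u$ vanishes at early times, while at late times $u$ is bounded and $\mathcal K\,dt'$ decays exponentially in $x$. We obtain
$$
V^2=-i\iint U\,(\partial_t+\partial_{t'})\mathcal K\,dt\,dt'+2\,{\rm Im}\iint\mathcal K\,\langle A(t)-\tilde g(t),\tilde\sigma(t')\rangle\,dt\,dt' , \tag{C4}
$$
where
$$
V^2=\iint2\kappa_{1/2}(s)\,(\omega\omega')^{-2}\,U\,dx\,dx' .
$$

By Eq. (B1), $V^2$ is non-negative. Plancherel's theorem and the Cauchy–Schwarz inequality give, for any $F_1$,
$$
\left|\int\langle F_1,\omega^{-2}\tilde\sigma\rangle dx\right|\le V\|F_1\|_*,\qquad \|F_1\|_*^2=\frac\pi4\int\left(\frac{17}4\|F_1\|^2+\|F_1'\|^2\right)dx . \tag{C5}
$$
In particular, $\mathcal P\le V\|F\|_*$. We now bound the three contributions to the right side of Eq. (C4).

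*The commutator term.* Since $\dot x\propto e^{8x/3}$,
$$
(\partial_t+\partial_{t'})\mathcal K\,dt\,dt'=\left[2\frac{d\kappa_{4/3}}{ds}-\frac73\,\kappa\cosh\frac{4s}3\right]\sqrt{w(x)w(x')}\;dx\,dx' .
$$
By Appendix B, convolution with the bracket has $L^2$ norm at most $\frac8{3\pi}+\frac73$. This term is therefore at most $2(1.37)\frac76\mathcal E$.

*The forcing term.* In terms of $F$ and $\omega^{-2}\tilde\sigma$, the kernel is $\kappa(s)e^{s/2}$. Convolution commutes with $d/dx$, so Eqs. (B2) and (C5) bound this term by $2n_2(\frac12)V\|F\|_*$. Here $n_2(\frac12)<1.17$.

*The reaction term, case (a).* Fix a circle and a monomial of exponent $p$. Let $\Gamma=\alpha|\mu|^{p-2}\mu$, and let $q=\Gamma\mu$. Write
$$
(\omega\omega')^{-5/2}=\omega^{-5/p'}\,\omega'^{-5/p}\,e^{\beta_ps},\qquad \beta_p=\tfrac52-\tfrac5p .
$$
Apply Eq. (B2) and Hölder's inequality in $x$, and Appendix A in $\phi$. With angle brackets now denoting averages over the circle, the contribution is at most
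$$
C_p\,n_p(\beta_p)\left[\int\omega^{-5}\langle|\Gamma|^{p'}\rangle dx\right]^{1/p'}\left[\int\omega^{-5}\langle|\mu|^p\rangle dx\right]^{1/p}.
$$
Because $|\Gamma|^{p'}=\alpha^{p'-1}q$ and $|\mu|^p=q/\alpha$, this is at most
$$
C_p\,n_p(\beta_p)\,\mathcal R^{1/p}\int\omega^{-5}\langle q\rangle dx .
$$
The product $C_pn_p(\beta_p)$ increases with $p$. It is at most $1$, $3.11$, $5.19$ and $7.40$ for $p=2,4,6,8$. Summing over circles and monomials bounds the reaction term by $2\mathcal A\mathcal Q$.

*The reaction term, case (b).* On a given circle, write the linear coefficients as $\alpha_i=\hat\alpha_iT^2$. Let $q_c$ be the total heating rate averaged over the circle, so that $c\,dT^2/dt=q_c$ with $c$ constant. The cubic terms and the constant parts $\hat\alpha_iT_0^2$ fall under case (a). Together they contribute at most $2(3.11)\mathcal Q$.

For the remainder $\Gamma_i=\hat\alpha_i(T^2-T_0^2)\mu_i$, write
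$$
(\omega\omega')^{-5/2}=\omega^{-5}\,\dot x^{1/2}\,\dot x'^{-1/2}\,e^{7s/6}.
$$
Equation (B2) and the Cauchy–Schwarz inequality bound its contribution by $n_2(\frac76)\sqrt{I_1I_2}$, where
$$
I_1=\sum_i\hat\alpha_i\int\langle\mu_i^2\rangle dt\le\int\frac{q_c}{T^2}dt\le2c\ln\frac{T_f}{T_0},
$$
$$
I_2=\sum_i\frac1{\hat\alpha_i}\int w^2\langle\Gamma_i^2\rangle dt\le\int w^2(T^2-T_0^2)\,q_c\,dt\le\frac1{2c}\left(\int wq_c\,dt\right)^2 .
$$
The last step uses $c\,w\,(T^2-T_0^2)\le\int^twq_c\,dt'$, which holds because $w$ decreases. Since $n_2(\frac76)<1.43$, summing over circles again bounds the reaction term by $2\mathcal A\mathcal Q$.

*Conclusion.* In both cases $\mathcal A\ge1.37$. Equations (C2), (C4) and (C5) then give
$$
V^2\le2\mathcal A\mathcal P+2(1.17)V\|F\|_*\le2(\mathcal A+1.17)\,V\|F\|_* .
$$
Hence $\mathcal P\le V\|F\|_*\le2(\mathcal A+1.17)\|F\|_*^2$, which is Eq. (21). ∎
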